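# A short proof of the Averkov–Krümpelmann–Nill volume bound, with an absolute constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averkov, Krümpelmann and Nill proved that a $d$-dimensional lattice simplex with $k\ge1$ interior lattice points has volume at most $(d+1)\,k\,(s_d-1)^2/d!$, where $(s_i)$ is the Sylvester sequence. We give a short, self-contained proof that treats all dimensions at once. It uses the pigeonhole principle, one summation by parts and the AM–GM inequality. The same proof shows that the factor $d+1$ can be replaced by $e^2$, which answers a question of these authors. A few more lines give the asymptotically optimal factor $2+o(1)$.

## 1. Introduction

A *lattice simplex* is a full-dimensional simplex in $\mathbb R^d$ with vertices in $\mathbb Z^d$. The Sylvester sequence $2,3,7,43,\dots$ is defined by $s_1=2$ and $s_{i+1}=1+s_1\cdots s_i$.

### Previous results

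Zaks, Perles and Wills [ZPW82] observed that the simplex
$$S_{d,k}=\operatorname{conv}\bigl(0,\ s_1\mathbf e_1,\ \dots,\ s_{d-1}\mathbf e_{d-1},\ (k+1)(s_d-1)\mathbf e_d\bigr)$$
has $k$ interior lattice points and volume $(k+1)(s_d-1)^2/d!$. For $d\ge3$ and $k\ge1$, it is conjectured to have the largest volume among all $d$-dimensional lattice polytopes with $k$ interior lattice points [BK16]. Its optimality is known among simplices with $k=1$ [AKN15], and among simplices having a facet with exactly one relative interior lattice point [Ave20]. A recent preprint [LTTZ26] completes the case $d=3$.

General upper bounds were given by Hensley [Hen83], Lagarias and Ziegler [LZ91], and Pikhurko [Pik01]. To my knowledge, the best previous bound for simplices with arbitrary $d,k\ge1$ is the main theorem of Averkov, Krümpelmann and Nill [AKN20, Theorem 1.2]:
$$\operatorname{vol}(S)\le (d+1)\,k\,\frac{(s_d-1)^2}{d!}. \tag{AKN}$$
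Theirs is the only earlier proof I know of. They ask whether $d+1$ can be replaced by a constant independent of the dimension. They also note that $S_{d,1}$ rules out any constant below $2$.

### What is new

The main contribution is a short proof of the following statement, which contains (AKN).

**Theorem 1.** *Let $d,k\ge1$, and let $S\subset\mathbb R^d$ be a lattice simplex with exactly $k$ interior lattice points. Then*
$$\operatorname{vol}(S)\le \min\{d+1,\ e^2\}\cdot k\,\frac{(s_d-1)^2}{d!}.$$

Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, improves the factor to $2+o(1)$.

The proof in [AKN20] derives "product-sum" inequalities for the barycentric coordinates of a well-chosen interior lattice point. Most of the work, in its Sections 3–5, then goes into a nonlinear optimization problem. The minimizers are located by perturbation arguments, the problem is reduced to $d$ univariate polynomial problems, and these are compared using growth estimates for the Sylvester sequence. This settles $d\ge5$. The case $d=4$ is computed separately, and the cases $d=2,3$ are taken from Scott [Sco76] and Pikhurko [Pik01].

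Here all of that analysis, including the low-dimensional cases, is replaced by two observations.

1. The product-sum inequalities imply the simpler inequality (3) below, in which the smallest barycentric coordinate enters only as an additive error.
2. A single instance of (3), at a suitable index, gives the theorem after one summation by parts.

The geometric inequalities (1) and (2) are known, and we reprove both from one pigeonhole lemma. Inequality (1) is [Pik01, Lemma 5], whose argument goes back to [Hen83]. The choice of the interior point is also Pikhurko's. Inequality (2), with the construction used to prove it, is [AKN20, Theorem 2.2] and builds on [Ave12]. The device of cutting at an extremal index and passing from partial products to sums is adapted from Soundararajan's note on Egyptian fractions [Sou05].

## 2. Proof of Theorem 1

We use Blichfeldt's pigeonhole argument [Bli14] in the following form.

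**Lemma.** *Let $L\subset\mathbb R^n$ be a lattice of full rank, and let $b_1,\dots,b_n>0$. Then at least $b_1\cdots b_n/\det L$ vectors $u\in L$ satisfy*
$$|u_i|<b_i\ \text{ for all } i,\qquad u_1+\dots+u_n\le0.$$

*Proof.* Let $B=\prod_i[0,b_i)$. As $y$ ranges over a fundamental cell of $L$, the average of $|L\cap(y+B)|$ is $b_1\cdots b_n/\det L$. So some translate of $B$ contains at least this many points of $L$. Pick one of these points with the largest coordinate sum, and subtract it from each of them. ∎

Among the interior lattice points of $S$, choose $x$ so that its smallest barycentric coordinate $\alpha$ is as large as possible. Number the vertices $v_1,\dots,v_{d+1}$ of $S$ so that
$$x=\sum_{i=1}^{d+1}\beta_iv_i,\qquad \sum_{i=1}^{d+1}\beta_i=1,\qquad \beta_1\ge\dots\ge\beta_{d+1}=\alpha>0.$$
Put $V=d!\operatorname{vol}(S)$. For $0\le r\le d$, put
$$P_r=\beta_1\cdots\beta_r,\qquad \sigma_r=\beta_{r+1}+\dots+\beta_{d+1}.$$
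In particular, $P_0=\sigma_0=1$.

### Step 1. Counting interior points

The lattice $L=\{u\in\mathbb R^d:\sum_{i\le d}u_i(v_i-v_{d+1})\in\mathbb Z^d\}$ has determinant $1/V$. The Lemma with $b_i=\beta_i$ gives at least $VP_d$ vectors $u$. For each of them, the lattice point $x+\sum_{i\le d}u_i(v_i-v_{d+1})$ has barycentric coordinates $\beta_i+u_i>0$ for $i\le d$, and last coordinate $\alpha-\sum_i u_i>0$. These are distinct interior lattice points, so
$$VP_d\le k. \tag{1}$$

### Step 2. A product-sum inequality

Let $1\le r\le d$. We claim that
$$\prod_{i=1}^r(\beta_i-\alpha)\le\sigma_r. \tag{2}$$
Suppose not. Then $b_i=\beta_i-\alpha>0$ for all $i\le r$. Let $L\subset\mathbb R^r$ consist of the vectors $u$ with
$$u_i=m\beta_i-m_i,\qquad m_1,\dots,m_r\in\mathbb Z,\quad m=m_1+\dots+m_r.$$
This is the image of $\mathbb Z^r$ under the matrix $(\beta_1,\dots,\beta_r)^{\mathsf T}(1,\dots,1)-I$. Hence $L$ is a lattice of determinant $1-\sum_{i\le r}\beta_i=\sigma_r$.

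Since $b_1\cdots b_r>\sigma_r$, the Lemma gives a nonzero $u\in L$ with $|u_i|<\beta_i-\alpha$ and $\sum_i u_i=-m\sigma_r\le0$. Thus $m\ge0$. In fact $m\ge1$, since otherwise $u$ would be a nonzero integer vector with all $|u_i|<1$. The lattice point $(m+1)x-\sum_{i\le r}m_iv_i$ then has barycentric coordinates
$$\beta_i+u_i>\alpha\quad(i\le r),\qquad (m+1)\beta_i>\alpha\quad(i>r).$$
This contradicts the choice of $x$ and proves (2).

Now replace the factors $\beta_i$ of $P_r$ by $\beta_i-\alpha$, one at a time. The total decrease is at most
$$\alpha\sum_{i\le r}\ \prod_{j\le r,\ j\ne i}\beta_j\ \le\ \alpha\,\frac{(\beta_1+\dots+\beta_r)^{r-1}}{(r-1)!},$$
where the inequality follows by expanding the power. With (2), this gives
$$P_r\ \le\ \sigma_r+\frac{\alpha}{(r-1)!}\ \le\ \sigma_r+\alpha\qquad(1\le r\le d). \tag{3}$$

### Step 3. Comparison with the Sylvester sequence

Let $c_i=1/s_i$ for $i<d$, and let $c_d=1/(s_d-1)$. Since $s_1\cdots s_r=s_{r+1}-1$ and $\frac1{s_i}=\frac1{s_i-1}-\frac1{s_{i+1}-1}$, we have
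$$c_1\cdots c_r=\frac1{s_{r+1}-1}=c_{r+1}+\dots+c_d\qquad(0\le r<d). \tag{4}$$
In particular, $c_1\cdots c_d=(s_d-1)^{-2}$. Put $z_i=c_i/\beta_i$ and $Z=z_1\cdots z_d$. Then (1) reads
$$V\le Z\,k\,(s_d-1)^2, \tag{5}$$
and it remains to show that $Z\le\min\{d+1,e^2\}$.

Let $t$ be the largest index in $\{0,\dots,d-1\}$ with $z_1\cdots z_t\le1$. It exists because the empty product is $1$. Put
$$M_j=\sum_{i=t+1}^{j}(z_i-1)\qquad(t\le j\le d).$$
For $t<j<d$, the choice of $t$ gives $z_{t+1}\cdots z_j>1$, so $M_j>0$ by AM–GM. Since $c_i-\beta_i=\beta_i(z_i-1)$, summation by parts yields
$$\sum_{i=t+1}^d(c_i-\beta_i)=\beta_dM_d+\sum_{j=t+1}^{d-1}(\beta_j-\beta_{j+1})M_j\ \ge\ \beta_dM_d. \tag{6}$$
On the other hand, $c_1\cdots c_t\le P_t$ by the choice of $t$. So (4) and (3) give
$$\sum_{i=t+1}^d(c_i-\beta_i)=c_1\cdots c_t-\sigma_t+\alpha\ \le\ P_t-\sigma_t+\alpha\ \le\ \begin{cases}\alpha&\text{if }t=0,\\ 2\alpha&\text{if }t\ge1.\end{cases} \tag{7}$$
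As $\alpha\le\beta_d$, it follows that $M_d\le1$ if $t=0$, and $M_d\le2$ if $t\ge1$. With $n=d-t$, AM–GM gives
$$Z\ \le\ z_{t+1}\cdots z_d\ \le\ \Bigl(1+\frac{M_d}{n}\Bigr)^{n}\ \le\ \begin{cases}(1+1/d)^d&\text{if }t=0,\\ (1+2/n)^n&\text{if }t\ge1.\end{cases}$$

Both bounds are less than $e^2$. They are also at most $d+1$. For the first,
$$(1+1/d)^d\le\prod_{j=1}^d(1+1/j)=d+1.$$
For the second, we have $n\le d-1$, and therefore
$$\Bigl(1+\frac2n\Bigr)^{n}\le\Bigl(1+\frac2n\Bigr)\prod_{j=1}^{n-1}\Bigl(1+\frac1j\Bigr)=n+2\le d+1.$$
The first inequality here is trivial for $n=1$. For $n\ge2$, it is Jensen's inequality for the convex function $y\mapsto\log(1+1/y)$ at the points $1,\dots,n-1$, whose mean is $n/2$. This proves Theorem 1. ∎

## 3. The asymptotically optimal constant

**Theorem 2.** *For $d\ge2$, the factor $\min\{d+1,e^2\}$ in Theorem 1 can be replaced by*
$$\Bigl(2+\frac1{(d-2)!}\Bigr)\exp\Bigl(\frac{242}{s_{d-1}-1}\Bigr).$$
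*Consequently, the least factor valid for all $k\ge1$ in dimension $d$ tends to $2$ as $d\to\infty$.*

*Proof.* Keep the notation of Section 2, and put
$$\kappa=2+\frac1{(d-2)!},\qquad q=s_{d-1}-1=\frac{c_{d-1}}{c_d},\qquad W=z_1\cdots z_{d-1}=\frac{c_d}{P_{d-1}}.$$
By (5), it suffices to prove $Z\le\kappa e^{242/q}$, so we may assume $Z>2$. The first inequality in (3), with $r=d-1$, gives $P_{d-1}\le\kappa\beta_d$. Equivalently, $z_d\le\kappa W$, and so
$$Z=Wz_d\le\kappa W^2. \tag{8}$$
If $t=d-1$, then $W\le1$ and we are done.

Otherwise, let $M=M_{d-1}>0$. Then $W\le z_{t+1}\cdots z_{d-1}\le e^M$. Keeping the term $j=d-1$ in (6) and using (7), we get
$$2\beta_d\ \ge\ \beta_dM_d+(\beta_{d-1}-\beta_d)M=\beta_d(z_d-1)+\beta_{d-1}M.$$
Thus $M\le3\beta_d/\beta_{d-1}\le3$. It follows that $W\le e^3$ and $z_{d-1}=1+M-M_{d-2}\le4$. Therefore
$$M\le\frac{3\beta_d}{\beta_{d-1}}=\frac{3z_{d-1}}{q\,z_d}=\frac{3z_{d-1}W}{q\,Z}\le\frac{6e^3}{q}<\frac{121}{q}.$$
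Now (8) gives $Z\le\kappa e^{2M}\le\kappa e^{242/q}$. The last assertion follows because $S_{d,1}$ requires a factor of at least $2$. ∎

Theorems 1 and 2 do not give the conjectured sharp bound $(k+1)(s_d-1)^2/d!$. For simplices, they establish it up to a factor of $e^2$ in every dimension, and up to a factor of $2+o(1)$ as $d\to\infty$, uniformly in $k$.
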